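\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{\boldmath A Low $B_s\to\mu^+\mu^-$ Rate and Any Number of Heavy $t'$ Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ratio of the $B_s\to\mu^+\mu^-$ branching fraction to $\Delta m_{B_s}$
now stands at $\rho=0.90\pm0.08$ in units of its Standard Model value.
For one fourth generation quark of given mass, $\rho<1$ is known to bound
$|V_{t's}^*V_{t'b}|$ from below.
We derive such a bound in closed form for any number of heavy up-type quarks,
with arbitrary masses and phases.
It covers sequential quarks, for which it is optimal, and the vector-like
singlets that Higgs data allow.
For singlets above 1 TeV, the limit on the $T$ parameter gives a bound common
to all spectra: $\rho\le0.9$ would imply
$\sum_{t'}|V_{t's}^*V_{t'b}|\,m_{t'}\ge0.96$ GeV.
Singlets that mix only with the top obey $\rho\ge1+0.6\,\Delta T$, so they
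cannot lower the ratio.
The results hold at one loop, with the singlet mixing bounds subject to a small
first generation term that we give explicitly.
\begin{description}
\item[PACS numbers] 14.65.Jk, 12.15.Hh, 12.15.Lk, 13.20.He
\end{description}
\end{abstract}

\maketitle

\section{INTRODUCTION}

With Run 3 data included, LHCb finds the time-integrated branching
fraction~\cite{LHCbmumu}
\begin{equation}
\overline{\cal B}(B_s\to\mu^+\mu^-)
 =\left(3.25^{+0.26\,+0.13}_{-0.25\,-0.12}\right)\times10^{-9},
\label{rate}
\end{equation}
a little below the Standard Model (SM) value of
$(3.64\pm0.12)\times10^{-9}$~\cite{CM}.
The LHCb average for the $CP$ phase of $B_s$ mixing~\cite{LHCbphis},
\begin{equation}
\phi_s=-0.041\pm0.017\ {\rm rad},
\label{phis}
\end{equation}
agrees with $\phi_s^{\rm SM}\simeq-0.037$.

Hou, Kohda and Xu~\cite{HKX12}, building on Ref.~\cite{HKX11}, pointed out that
a low rate would force a fourth generation $t'$ quark to mix with a minimum
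strength. For $m_{t'}=650$ GeV and a projected rate of
$(0.8^{+0.7}_{-0.5})\times10^{-9}$, they read off
$|V_{t's}^*V_{t'b}|\gtrsim0.0015$ from overlapping contours.
So low a rate was not borne out, and Higgs data have since excluded a
perturbative sequential generation with one Higgs doublet~\cite{Eberhardt}.

A $t'$ remains viable as a vector-like weak singlet~\cite{roadmap}, with mass
above about 1.3 TeV for standard decays~\cite{ATLAS}. Three things then stand
in the way of a general bound. There may be several such quarks, with unrelated
masses and phases. Their $Z$ penguin is not linear in the products
$V_{t's}^*V_{t'b}$, nor even determined by them. And their masses are not tied
to the weak scale.

In this report we obtain bounds that allow for all three. The $Z$ penguin, the
mixing box and the $T$ parameter are integrals over one positive matrix
function. A convexity argument then reduces any number of heavy quarks to a
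single one, for which the problem is a quadratic equation.

\section{\boldmath Low versus SM-like Ratio of $B_s\to\mu^+\mu^-$ to $\Delta m_{B_s}$}

As in Ref.~\cite{HKX12}, we divide the rate by $\Delta m_{B_s}$, which removes
$f_{B_s}$ and $|V_{cb}|$ from the SM prediction~\cite{Buras03}. We define
\begin{equation}
\rho\equiv\frac{\overline{\cal B}(B_s\to\mu^+\mu^-)/\Delta m_{B_s}}
 {[\,\overline{\cal B}(B_s\to\mu^+\mu^-)/\Delta m_{B_s}]_{\rm SM}} .
\end{equation}
The denominator is $(2.042^{+0.083}_{-0.058})\times10^{-10}$ ps~\cite{BB}.
With $\Delta m_{B_s}=17.766$ ps$^{-1}$, Eq.~(\ref{rate}) gives
\begin{equation}
\rho=0.90\pm0.08 .
\label{rhoexp}
\end{equation}
The earlier world average, $(3.34\pm0.27)\times10^{-9}$~\cite{CM}, gives
$0.92\pm0.08$. Both are compatible with the SM. Our lower bounds, like that of
Ref.~\cite{HKX12}, say what follows if a limit $\rho\le\rho_0<1$ is
established. We illustrate with $\rho_0=0.9$ and $0.8$.

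Two more inputs are needed. The phase $\phi\equiv\phi_s-\phi_s^{\rm SM}$ will
enter only through $\cos(\phi/2)$, which exceeds 0.998 even for $|\phi|=0.1$.
For singlets we also use the electroweak fit result~\cite{Gfitter}
\begin{equation}
\Delta T=0.02\pm0.05\qquad(U=0).
\label{Texp}
\end{equation}

The loop amplitudes with singlets are known~\cite{Nardi,KV,PR,BBN17}.
Their consequences have been studied by scans and global fits with one
singlet~\cite{BBN12,Alok,CKKM}, and at a benchmark point with
several~\cite{BBN17}. A single partner of the top has been treated in
Refs.~\cite{KV,PR,BHP,recent}, and Ref.~\cite{KV} found that it enhances
$Z$ penguin decays. Rare decays and $T$ have been compared as probes of
$t\bar tZ$ couplings~\cite{Brod}. Closest in method are the positivity
constraints on tree level couplings~\cite{dAPS}, and the lower bound on
$\Delta m_{B_s}$ in constrained minimal flavor violation~\cite{Blanke}.
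We know of no earlier bound from $\rho$ that holds for a general heavy quark
spectrum.

\section{Results}

Consider any number of heavy quarks $t'_n$ with masses $m_n>m_t$, either all
sequential or all singlets. The mixing matrix obeys $V^\dagger V=1$.
The left-handed $Z$ couplings involve the projector $X=VV^\dagger$, which is the
unit matrix in the sequential case. Let $x_i=m_i^2/M_W^2$,
$\lambda_i=V_{is}^*V_{ib}$, and $\lambda_0=-\lambda_u-\lambda_c$, the last being
fixed by tree processes. We work at one loop and neglect quark masses below
$m_t$. QCD factors are taken common to $t$ and $t'_n$, as in Ref.~\cite{HKX12}.

The mixing and decay amplitudes are proportional to~\cite{IL,BBN17}
\begin{align}
\Delta&=\sum_{ij}\lambda_i\lambda_jS_0(x_i,x_j),\label{Delta}\\
A&=\sum_i\lambda_iY_0(x_i)
 +\frac18\sum_{ij}V_{is}^*(X-1)_{ij}V_{jb}L(x_i,x_j),\label{A}
\end{align}
where
\begin{align}
L(x,y)&=\frac{xy}{x-y}\ln\frac xy,\nonumber\\
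Y_0(x)&=\frac x8\left[\frac{x-4}{x-1}+\frac{3x\ln x}{(x-1)^2}\right],\\
S_0(x,y)&=xy\left[\frac{\psi(x)-\psi(y)}{x-y}-\frac{3}{4(x-1)(y-1)}\right],
\nonumber
\end{align}
and $\psi(x)=(1-2x+x^2/4)\ln x/(x-1)^2$. Equal arguments are understood as
limits. For singlets, the quark contribution to $T$ is~\cite{LS}
\begin{align}
\frac{16\pi s_W^2}{3}\,T&=\sum_iX_{ii}x_i\nonumber\\
 &\quad-\sum_{i<j}|X_{ij}|^2\left[x_i+x_j-2L(x_i,x_j)\right].
\label{T}
\end{align}
We write this as $x_t+\tau$, so that $\tau\simeq3.9\,\Delta T$.
At $2\sigma$, Eq.~(\ref{Texp}) gives $\tau\le\tau_0=1/2$.
For numbers we take $M_W=80.4$ GeV, $|\lambda_0|=0.040$ and $x_t=4.10$, hence
$Y_t\equiv Y_0(x_t)=0.9421$ and $S_t\equiv S_0(x_t,x_t)=2.3057$.

Let $\zeta=(A/Y_t)/\sqrt{\Delta/S_t}$. Including the width difference of the
$B_s$ mass eigenstates~\cite{DeBruyn},
\begin{equation}
\rho=({\rm Re}\,\zeta)^2+\frac{\Gamma_H}{\Gamma_L}({\rm Im}\,\zeta)^2
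 \ \ge\ ({\rm Re}\,\zeta)^2,
\label{rhozeta}
\end{equation}
while $\phi=\arg(\Delta/\lambda_0^2)$.

\medskip\noindent{\it The bound.}
For a heavy quark with mass parameter $x$, put
$\hat S_1=S_0(x,x_t)/S_t$ and $\hat S_2=S_0(x,x)/S_t$.
For sequential quarks put $\hat Y=Y_0(x)/Y_t$ and $\kappa=0$. For singlets put
\begin{equation}
\hat Y=\frac{8Y_0(x)-x+L(x,x_t)}{8Y_t},\qquad
\kappa=\frac{\sqrt{2\tau_0x}}{8Y_t}.
\end{equation}
The first positive root $v$ of
$\alpha-\beta v=[\rho_0(1-2\hat S_1v+\hat S_2v^2)]^{1/2}$ is
\begin{align}
v_0(\alpha,\beta)&=\frac{\alpha^2-\rho_0}
 {\alpha\beta-\rho_0\hat S_1+\sqrt{\rho_0R}},\label{root}\\
R&=(\beta-\alpha\hat S_1)^2+(\alpha^2-\rho_0)(\hat S_2-\hat S_1^2).\nonumber
\end{align}
In terms of it, define
\begin{align}
v_*&=\min\{v_0(1,\hat Y),\ v_0(1+\kappa\nu,\hat Y+\kappa)\},\nonumber\\
r_*(x,\nu)&=|\lambda_0|\cos\frac\phi2\ \frac{v_*}{1-v_*}.
\label{rstar}
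\end{align}
Our main result is that $\rho\le\rho_0<1$ implies both
\begin{align}
&\sum_n|\lambda_n|\ \ge\ r_*(x_H,\nu_H),\label{main1}\\
&\sum_n\frac{|\lambda_n|}{r_*(x_n,x_t/x_n)}\ \ge\ 1.\label{main2}
\end{align}
Here $x_H$ belongs to the heaviest quark, and
\begin{equation}
\nu_H=\frac{L(x_H,x_t)-x_t}{x_H-L(x_H,x_t)} .
\end{equation}
For singlets, the exact statement has $\sqrt{\rho_0}$ replaced by
$\sqrt{\rho_0}+\epsilon<1$, where $\epsilon$ is the first generation term
defined in Eq.~(\ref{E}) below. We quote numbers for $\epsilon=0$.
Table~\ref{tab} evaluates Eq.~(\ref{main1}).
The proof takes five steps.

\begin{table}[t]
\caption{Lower bound $r_*$ on $\sum_n|V_{t'_ns}^*V_{t'_nb}|$ for any spectrum
with heaviest mass $m_H$, at $\phi=0$ and $\tau_0=1/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $m_H$ & & & & \multicolumn{2}{c}{$10^3\,r_*$ for $\rho_0=$}\\
 & (TeV) & $\hat S_1$ & $\hat S_2$ & $\hat Y$ & 0.9 & 0.8\\
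\hline
sequential & 0.65 & 2.194 & 8.934 & 9.984 & 0.26 & 0.53\\
           & 1.5  & 2.948 & 40.60 & 48.13 & 0.045 & 0.093\\
\hline
singlet    & 1.0  & 2.583 & 19.13 & 3.661 & 1.48 & 2.6\\
           & 1.5  & 2.948 & 40.60 & 4.389 & 1.05 & 1.8\\
           & 3.0  & 3.568 & 154.7 & 5.667 & 0.60 & 0.82\\
           & 5.0  & 4.023 & 423.7 & 6.622 & 0.33 & 0.47\\
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent{\it 1. A common integral representation.}
For $q>0$, the Euclidean loop momentum squared in units of $M_W^2$, define
\begin{equation}
k_x=\frac{x}{q+x},\quad w=\frac{1+2q+q^2/4}{(1+q)^2},\quad
g=\frac{3q}{(1+q)^2}.
\end{equation}
The weight $w$ decreases from 1 to $1/4$. We abbreviate $k=k_{x_t}$ and
\begin{equation}
\bar k_x=k_x-k=\frac{q\,(x-x_t)}{(q+x)(q+x_t)} .
\label{kbar}
\end{equation}
For $x>x_t$, the ratio $k_x/k$ increases with $q$ from 1 to $x/x_t$.
Write $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,dq$, without complex
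conjugation, and $\|f\|^2=\langle f,wf\rangle$ for real $f$.
Partial fractions give
\begin{gather}
L(x,y)=\langle k_x,k_y\rangle,\qquad S_0(x,y)=\langle k_x,wk_y\rangle,
\nonumber\\
8Y_0(x)=\langle k_x,k_x+g\rangle ,
\end{gather}
and in particular $\langle k_x,k_x\rangle=x$.
Now introduce the positive semidefinite matrix
\begin{equation}
K(q)=V^\dagger\,{\rm diag}(k_{x_i})\,V ,
\end{equation}
whose indices are down-type flavors. Using $X^2=X$,
Eqs.~(\ref{Delta}), (\ref{A}) and (\ref{T}) become
\begin{align}
\Delta&=\int w\,(K_{sb})^2\,dq,\nonumber\\
8A&=\int\left[(K^2)_{sb}+gK_{sb}\right]dq,\label{rep}\\
x_t+\tau&=\int{\rm Tr}\,K^2\,dq,\nonumber
\end{align}
where the last line is for singlets. Since $\sum_i\lambda_i=0$, we have
$K_{sb}=\lambda_0k+\sum_n\lambda_n\bar k_{x_n}$.

\medskip\noindent{\it 2. Control of the nonlinear penguin by $T$.}
For singlets $K$ is a $3\times3$ matrix. Let $V_i$ be the rows of $V$, and let
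$e$ be a unit vector with $V_ue=V_ce=0$. The matrix
$Q=V_t^\dagger V_t+\sum_nV_n^\dagger V_n$ satisfies $Q\ge0$ and $Qe=e$, hence
$Q\ge ee^\dagger$. Therefore $K=k\,ee^\dagger+D$, with
\begin{equation}
D=k\,(Q-ee^\dagger)+\sum_n\bar k_{x_n}V_n^\dagger V_n\ \ge\ 0 .
\end{equation}
The function $\chi\equiv D_{ss}+D_{bb}$ thus has the form
\begin{equation}
\chi=\omega_0k+\sum_n\omega_n\bar k_{x_n},\qquad\omega_0,\ \omega_n\ge0,
\label{cone}
\end{equation}
and
\begin{equation}
\tau=\int\left(2k\,e^\dagger De+{\rm Tr}\,D^2\right)dq
 \ \ge\ \tfrac12\langle\chi,\chi\rangle .
\label{taubound}
\end{equation}
From $(K^2)_{sb}=(K_{ss}+K_{bb})K_{sb}+K_{sd}K_{db}$ we get
\begin{equation}
A=\langle K_{sb},h\rangle+E,\qquad h=\tfrac18(k+g+\chi),
\end{equation}
where $h$ is real and positive, and
\begin{align}
E&=\frac18\int\left(K_{sd}K_{db}-|e_d|^2kK_{sb}\right)dq,\nonumber\\
\epsilon&\equiv\frac{|E|}{Y_t\,|\Delta/S_t|^{1/2}} .
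\label{E}
\end{align}
Dropping $E$ changes $\zeta$ by at most $\epsilon$. This is the origin of the
replacement $\sqrt{\rho_0}\to\sqrt{\rho_0}+\epsilon$, which we leave implicit
from now on.

The term $E$ vanishes in the SM. To bound it in general, let
$C_{sd}=\sum_i|V_{is}^*V_{id}|m_i/(|e_se_d|m_t)$, and likewise $C_{db}$ and
$C_{sb}$. Each equals 1 in the SM. The Cauchy--Schwarz inequality gives
$8|E|\le x_t|e_d|^2|e_se_b|(C_{sd}C_{db}+C_{sb})$.
With $|e_d|\simeq0.0086$, and $|\Delta/S_t|^{1/2}\simeq|e_se_b|$ from the
measured $\Delta m_{B_s}$,
\begin{equation}
\epsilon\lesssim4\times10^{-5}\,(C_{sd}C_{db}+C_{sb}).
\label{eps}
\end{equation}
Even a value of 25 for the bracket lowers $r_*$ by no more than about 2\% at
$\rho_0=0.9$. For sequential quarks we set $\chi=0$, and no such term arises.

\medskip\noindent{\it 3. Removal of the phases.}
Split $K_{sb}$ into real and imaginary parts relative to $\sqrt\Delta$,
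\begin{equation}
\frac{K_{sb}\,e^{-i\phi/2}}{\lambda_0\cos(\phi/2)}=f+i\tilde f,\qquad
f=k-\sum_nz_n\bar k_{x_n}.
\end{equation}
The $z_n$ are real, and
\begin{equation}
|z_n|\le\frac{|\lambda_n|}{|\lambda_0|\cos(\phi/2)} .
\label{zn}
\end{equation}
Since $\Delta e^{-i\phi}/\lambda_0^2$ is real and positive,
\begin{equation}
{\rm Re}\,\zeta=\frac{\sqrt{S_t}\,N}{(\|f\|^2-\|\tilde f\|^2)^{1/2}},
\end{equation}
where, for both types of quark,
\begin{equation}
N=1-\sum_nz_n[\hat Y(x_n)-1]+\frac{\langle f,\chi\rangle}{8Y_t}.
\end{equation}
By Eq.~(\ref{rhozeta}), $\rho\le\rho_0$ therefore requires
\begin{equation}
G(z)\equiv N-\sqrt{\rho_0/S_t}\;\|f\|\ \le\ 0 .
\label{G}
\end{equation}
We now freeze $\chi$ at its true value and treat the $z_n$ as free variables.
Then $G$ is an affine function minus a norm of an affine function, so it is
{\it concave}. Also $G(0)\ge1-\sqrt{\rho_0}>0$.

\medskip\noindent{\it 4. One quark at a time.}
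Let only one $z_n=z>0$ be nonzero, with $x_n=x$. Then $f=(1+z)f_v$, where
$f_v=k-vk_x$ and $v=z/(1+z)$.
We use Chebyshev's inequality~\cite{HLP}: for a positive measure $\mu$ and
increasing functions $F_1,F_2$,
$\int F_1F_2\,d\mu\int d\mu\ge\int F_1\,d\mu\int F_2\,d\mu$.
The inequality reverses if one function is decreasing.
We need three facts.

(i) {\it $G\ge0$ for $v\le v_*$, where $\nu=x_t/x$, or $\nu=\nu_H$ if $x=x_H$.}

In both cases $\langle k,\chi\rangle\ge\nu\langle k_x,\chi\rangle$.
For $\nu=x_t/x$ this holds pointwise in $q$. For $\nu_H$, note that
$\chi/\bar k_{x_H}$ is decreasing, by Eqs.~(\ref{kbar}) and (\ref{cone}), while
$k_{x_H}/k$ is increasing. Chebyshev's inequality with
$d\mu=k\,\bar k_{x_H}dq$ gives the claim, because
$\nu_H=\langle k,\bar k_{x_H}\rangle/\langle k_{x_H},\bar k_{x_H}\rangle$.

By Eq.~(\ref{taubound}),
$0\le\langle k_x,\chi\rangle\le\sqrt{2\tau_0x}$. Hence
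\begin{align}
\frac{G}{1+z}\ \ge\ &1-\hat Yv-\kappa\,(v-\nu)_+\nonumber\\
 &-\left[\rho_0(1-2\hat S_1v+\hat S_2v^2)\right]^{1/2},
\label{onequark}
\end{align}
where $(y)_+=\max(y,0)$. The right side is concave in $v$ and positive at $v=0$.
Its first positive zero is $v_*$, and $v_*<1/\hat Y<1$.

(ii) {\it If $G\ge0$ at given $z$ for $x=x_H$, the same is true for all
$x_t<x<x_H$.}

First, $h/(wk)$ is increasing in $q$. This is clear for $\chi/(wk)$. It also
holds for
\begin{equation}
\frac{k+g}{wk}=\frac{1+5q+cq^2}{1+2q+q^2/4},\qquad c=1+\frac3{x_t},
\end{equation}
whose derivative has numerator $3+(2c-\frac12)q+(2c-\frac54)q^2>0$.

Next, let $p>0$ be a square integrable function with $p/k$ increasing.
As $f_v/k$ is decreasing, $f_v$ is positive on an interval $I$ starting at
$q=0$, and negative beyond it. On $I$, both $p/f_v$ and $h/(wf_v)$ are
increasing. Chebyshev's inequality with $d\mu=wf_v^2dq$ gives
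$\int_Iph\int_Iwf_v^2\ge\int_If_vh\int_Iwpf_v$.
Extending the integrals to all $q$ raises both factors on the left and lowers
both on the right. So, whenever $\langle f_v,h\rangle>0$,
\begin{equation}
\langle p,h\rangle\,\|f_v\|^2\ \ge\ \langle f_v,h\rangle\,\langle p,wf_v\rangle .
\label{lemma}
\end{equation}

Take $p=\partial_xk_x=q/(q+x)^2$, for which $p/k$ is increasing, and let
$N_v=Y_tN/(1+z)$. For singlets, $N_v=\langle f_v,h\rangle$. For sequential
quarks, $N_v=\langle f_v,h\rangle-v\langle k_x,\bar k_x\rangle/8$, and
$\langle k_x,\bar k_x\rangle$ is positive and grows with $x$.
In either case $N_v\le\langle f_v,h\rangle$ and
$\partial_xN_v\le-v\langle p,h\rangle$. Then, wherever $N_v>0$,
\begin{equation}
\partial_x\frac{N_v}{\|f_v\|}\le
-v\,\frac{\langle p,h\rangle\|f_v\|^2-N_v\langle p,wf_v\rangle}{\|f_v\|^3}\le0 .
\end{equation}
The last step is trivial if $\langle p,wf_v\rangle\le0$, and follows from
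Eq.~(\ref{lemma}) otherwise. Now $G\ge0$ means
$N_v/\|f_v\|\ge Y_t\sqrt{\rho_0/S_t}$. This ratio can only grow as $x$ is
lowered from $x_H$, which proves (ii).

(iii) {\it $G(-z)\ge G(z)$.}

Equation~(\ref{lemma}) with $v=0$, $\chi=0$ and $p=k_x$ gives
$\hat Y\ge\hat S_1$ for singlets. The sequential $\hat Y$ is larger still, and
$\hat S_1>1$. By the triangle inequality,
\begin{align}
\|k+z\bar k_x\|-\|k-z\bar k_x\|
 &=\frac{4z\langle k,w\bar k_x\rangle}{\|k+z\bar k_x\|+\|k-z\bar k_x\|}
 \nonumber\\
 &\le2z\sqrt{S_t}\,(\hat S_1-1).
\end{align}
Since $\langle\bar k_x,\chi\rangle\ge0$, we find
$G(-z)-G(z)\ge2z(\hat Y-\hat S_1)\ge0$.

\medskip\noindent{\it 5. Any number of quarks.}
Suppose $G\ge0$ at the points $\pm\bar z_n$ on each coordinate axis.
A point with $s\equiv\sum_n|z_n|/\bar z_n<1$ is a convex combination of these
points and the origin, the latter with weight $1-s$. Concavity gives
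$G\ge(1-s)G(0)>0$, contradicting Eq.~(\ref{G}). Hence $s\ge1$.

By (i) and (iii), we may take $\bar z_n=v_*/(1-v_*)$ evaluated at
$(x_n,x_t/x_n)$. With Eq.~(\ref{zn}), this proves Eq.~(\ref{main2}).
By (ii), we may instead take the common value at $(x_H,\nu_H)$, which proves
Eq.~(\ref{main1}).

\medskip\noindent{\it How tight the bound is.}
For sequential quarks both bounds are attained. Let only the heaviest quark
mix, with $\lambda_H=-\lambda_0v_*/(1-v_*)$. Then $\phi=0$ and $\rho=\rho_0$
exactly. As a check, the upper end of the rate projected in Ref.~\cite{HKX12}
corresponds to $\rho_0=1.5/3.2$. At 650 GeV, Eq.~(\ref{rstar}) then gives
$r_*=0.0015$, the value found there graphically.

For singlets, take one quark at 1.5 TeV with $V_{t'd}=0$ and
$|V_{t's}|^2=|V_{t'b}|^2=r=1.11\times10^{-3}$. Choose $\lambda_{t'}/\lambda_0$
negative, so that $v=0.027$. Here $\omega_0\le\omega_1=2r$ and $v<\nu_H$, hence
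$\langle f_v,\chi\rangle\le2r\,[L(x,x_t)-vx]$. Table~\ref{tab} then gives
$\zeta\le(0.8815+0.0027)/0.9330$, with $\epsilon\lesssim10^{-4}$, so
$\rho<0.9$. This weakly coupled example lies only 6\% above the bound.

\medskip\noindent{\it One bound for all singlet spectra.}
In Table~\ref{tab}, $r_*m_H$ is nearly constant for singlets. We now turn this
into an inequality for all $x\ge x_0=154.7$, that is, for masses above 1 TeV.

Put $v=\sigma/\sqrt x$ and $\nu=x_t/x$ in Eq.~(\ref{onequark}), and use
$\sqrt{1+y}\le1+y/2$. Then $v_*\ge\sigma/\sqrt x$, provided
\begin{equation}
\frac{\sigma B}{\sqrt x}+\gamma\Big(\sigma-\frac{x_t}{\sqrt x}\Big)_{\!+}
 +\frac{\sqrt{\rho_0}\,\sigma^2\hat S_2}{2x}\le1-\sqrt{\rho_0},
\label{suff}
\end{equation}
where $B=\hat Y-\sqrt{\rho_0}\,\hat S_1$ and
$\gamma=\sqrt{2\tau_0}/(8Y_t)=0.1327$.
The third term decreases with $x$, because
$S_0(x,x)/x=\int_0^\infty w(xy)\,dy/(1+y)^2$. For the first term,
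\begin{align}
\frac{dB}{d\ln x}&=\int\frac{x\,dq}{(q+x)^2}\;q
 \left[\frac{k+g}{8Y_t}-\frac{\sqrt{\rho_0}\,wk}{S_t}\right]\nonumber\\
 &\le\frac{x_t+3}{8Y_t}-\frac{\sqrt{\rho_0}\,x_t}{4S_t}\equiv\Lambda ,
\end{align}
where we used $w\ge1/4$, $qk\le x_t$, $qg\le3$ and $S_t>2Y_t$.
Thus $B\le B_0+\Lambda\ln(x/x_0)$, with $B_0=B(x_0)$.

For $b>0$, the maximum of $(a+b\ln y)/y$ is $b\exp(a/b-1)$.
The first two terms of Eq.~(\ref{suff}) therefore sum to at most
\begin{equation}
\max\left\{J,\ \gamma\sigma
 +J\exp\Big(-\frac{\gamma x_t}{2\Lambda\sigma}\Big)\right\},
\end{equation}
where $J=(2\Lambda\sigma/\sqrt{x_0})\exp[B_0/(2\Lambda)-1]$.

For $\rho_0=0.9$ we have $B_0=1.211$ and $\Lambda=0.520$. With $\sigma=0.30$,
the left side of Eq.~(\ref{suff}) is at most $0.0450+0.0053<0.0513$.
For $\rho_0=0.8$ we have $B_0=1.351$ and $\Lambda=0.544$. With $\sigma=0.51$,
it is at most $0.0890+0.0144<0.1055$.
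Equation~(\ref{main2}) now gives
$\sum_n|\lambda_n|m_n\ge\sigma M_W|\lambda_0|\cos(\phi/2)$, or
\begin{equation}
\sum_n|V_{t'_ns}^*V_{t'_nb}|\,m_n\ \ge\
\begin{cases}0.96\ {\rm GeV},&\rho\le0.9,\\ 1.6\ {\rm GeV},&\rho\le0.8.\end{cases}
\label{massfree}
\end{equation}

These constants are close to the best that our inputs allow. Take two
degenerate singlets with $x\to\infty$,
$D_{ss}=D_{bb}\simeq\sqrt{\tau_0/(2x)}\;\bar k_x$, $\lambda_1=0$ and
$\lambda_2=-\sigma\lambda_0/\sqrt x$. Then
$\rho\to(1-\gamma\sigma)^2/[1+\sigma^2/(4S_t)]$, which equals 0.9 at
$\sigma=0.34$ and 0.8 at $\sigma=0.65$.
This limit is formal, since its Yukawa couplings grow without bound.

\medskip\noindent{\it Singlets that mix only with the top.}
In this case $Q=ee^\dagger$, and $K=F\,ee^\dagger$ with
$F=\sum_ip_ik_{x_i}$. The sum runs over $t$ and the $t'_n$, with $p_i\ge0$ and
$\sum_ip_i=1$. Equation~(\ref{rep}) gives, with no remainder,
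\begin{equation}
\rho=\frac{({\cal Y}/Y_t)^2}{\|F\|^2/S_t},\quad
8{\cal Y}=\langle F,F+g\rangle,\quad \langle F,F\rangle=x_t+\tau .
\end{equation}
Since $F\ge k$, we have $\delta\equiv{\cal Y}-Y_t\ge\tau/8\ge0$.
Consider the combination
\begin{align}
\Phi[F]&\equiv\|F\|^2-4{\cal Y}+\tfrac14\langle F,F\rangle\nonumber\\
 &=\int\left[(w-\tfrac14)F^2-\tfrac12gF\right]dq ,
\end{align}
which is convex in $F$. For a single mass,
\begin{align}
\Phi[k_x]&=-\frac{3x\,(x^2-1-2x\ln x)}{4(x-1)^3}\nonumber\\
 &=-\frac32\int_0^1\frac{x\,y(1-y)}{1-y+xy}\,dy ,
\end{align}
which decreases with $x$. Hence
$\Phi[F]\le\sum_ip_i\Phi[k_{x_i}]\le\Phi[k]$, or
$\|F\|^2\le S_t+4\delta-\tau/4$. It follows that
\begin{equation}
\rho\ge\frac{(1+\delta/Y_t)^2}{1+(4\delta-\tau/4)/S_t}.
\end{equation}
The derivative of the right side with respect to $\delta$ has the sign of
$S_t-2Y_t+2\delta-\tau/4$, which is positive. We may thus set $\delta=\tau/8$:
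\begin{equation}
\rho\ \ge\ \frac{[1+\tau/(8Y_t)]^2}{1+\tau/(4S_t)}
 \ \ge\ 1+\frac\tau4\Big(\frac1{Y_t}-\frac1{S_t}\Big).
\label{aligned}
\end{equation}
The second inequality is equivalent to $[1/(8Y_t)-1/(4S_t)]^2\ge0$.
The first is saturated, again formally, by one singlet with $x\to\infty$ at
fixed $p_{t'}^2x=\tau$. Numerically,
\begin{equation}
\rho\ \ge\ 1+0.6\,\Delta T\ \ge\ 1 .
\label{aligned2}
\end{equation}

\section{Discussion and Conclusion}

Equation~(\ref{main1}) shows that the minimum mixing cannot be evaded by
sharing it among several quarks or by choosing their phases. The required
mixing is also much larger for singlets than the fourth generation formula
would suggest, by a factor of 23 at 1.5 TeV for $\rho_0=0.9$.
The reason is that the term linear in $\lambda_{t'}$ grows only
logarithmically with mass for a singlet, and it partly cancels between the
rate and $\Delta m_{B_s}$.

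A limit on Yukawa couplings turns Eq.~(\ref{massfree}) into a bound on the
mixing alone, and into an upper bound on a mass. The heavy quarks contribute
$M^2=\sum_nX_{nn}m_n^2$ to the trace of the squared electroweak breaking mass
matrix, and $\sum_n|\lambda_n|m_n^2\le M^2/2$. Let $C$ be the right side of
Eq.~(\ref{massfree}). The Cauchy--Schwarz inequality gives
$\sum_n|\lambda_n|\ge2C^2/M^2$, and the lightest singlet must lie below
$M^2/(2C)$. As a benchmark take $M\le550$ GeV, the strength at which a chiral
quark reaches the unitarity bound~\cite{CFH}. Then $\rho\le0.9$ implies
$\sum_n|\lambda_n|\ge6\times10^{-6}$ and a singlet below 160 TeV.

Our inequalities are statements about the one-loop amplitudes.
Mass-dependent QCD corrections, which we have not computed, will shift the
numbers. Extra scalars, other vector-like representations, and mixtures of
sequential and singlet quarks are not covered. The term $\epsilon$ must be kept
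if the $s\to d$ and $b\to d$ couplings in Eq.~(\ref{eps}) are very large.
Further data, such as $\Delta m_{B_s}$ with a definite $|V_{cb}|$, or
$B\to K^*\mu^+\mu^-$, can only shrink the allowed region.

In conclusion, a low ratio of $B_s\to\mu^+\mu^-$ to $\Delta m_{B_s}$ would bound
the $b\to s$ mixing of heavy up-type quarks from below, whatever their number,
masses and phases. For singlets, $\rho\le0.9$ would require
$\sum|V_{t's}^*V_{t'b}|\ge1.0\times10^{-3}$ if the heaviest is at 1.5 TeV, and
$\sum|V_{t's}^*V_{t'b}|\,m_{t'}\ge0.96$ GeV for any spectrum above 1 TeV.
By Eq.~(\ref{aligned2}), any established $\rho<1$ would also require the
singlets to mix with the charm or up quark. The present value,
Eq.~(\ref{rhoexp}), does not yet decide the matter.

\end{document}
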